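\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{vojta}{Vojta's inequality}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{On a conjecture of Granville and Pomerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville and Pomerance conjectured in 2002 that, for each $k\geq 3$, there are $x^{1/k+o(1)}$ Carmichael numbers up to $x$ with exactly $k$ prime factors. The lower bound follows from the prime tuples conjecture, while the known upper bounds have exponent $7/20$ for $k=3$ and $2/3$ in general. We deduce the conjectured upper bound, for every $k$, from Vojta's height inequality over $\Q$, a proof of which was recently announced. In fact we show that any one prime divides at most $x^{o(1)}$ of these numbers.
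\end{abstract}

\maketitle

\section{Introduction}

A \emph{Carmichael number} is a composite number $n$ that divides $a^n-a$ for every integer $a$. By Korselt's criterion, these are the squarefree composite $n$ such that $p-1$ divides $n-1$ for each prime $p$ dividing $n$. We study the number $C_k(x)$ of Carmichael numbers up to $x$ that have exactly $k$ prime factors.

Alford, Granville and Pomerance \cite{AGP} proved that there are infinitely many Carmichael numbers, and their number up to $x$ is now known to be $x^{1-o(1)}$, see \cite{Gr}. With a fixed number of prime factors they should be much rarer. Chernick \cite{Ch} observed in 1939 that certain products of linear polynomials, such as $(6u+1)(12u+1)(18u+1)$, are Carmichael numbers whenever all the factors are prime. Granville and Pomerance \cite{GP} conjectured that such families give the true order of growth:
\begin{equation}\label{conj}
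C_k(x)=x^{1/k+o(1)}\qquad\text{for each fixed }k\geq 3.
\end{equation}

The lower bound in \eqref{conj} is a question about prime values of linear forms. Larsen and Wright \cite{LW} showed that every large $k$ occurs at least once. The upper bound is a Diophantine problem. For $k=3$, Balasubramanian and Nagaraj \cite{BN} obtained the exponent $5/14$, which Heath-Brown \cite{HB} lowered to $7/20$. For general $k$ the best bound we know of is $C_k(x)\leq x^{2/3+o(1)}$, from \cite{GP}. Beeger \cite{Be} and Duparc \cite{Du} showed that prescribing all but two of the prime factors leaves only finitely many Carmichael numbers.

Here we show that prescribing a single prime factor leaves at most $x^{o(1)}$ of them, and this gives the upper bound in \eqref{conj} for every $k$. The proof depends on Vojta's height inequality for rational points \cite{Vo}, the higher-dimensional form of the theorems of Siegel and Faltings. A proof of Vojta's conjecture was announced in December 2026 \cite{OAI}. We have not checked that manuscript, so we keep the inequality as an explicit hypothesis. Everything else in the proof of the upper bound is unconditional. We prove nothing new about the lower bound.

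\section{Main result}

We prove the following theorem. Vojta's inequality is stated in Section \ref{approach}.

\begin{theorem}\label{main}
Assume Vojta's inequality over $\Q$. For every $k\geq 3$ and $\varepsilon>0$ there is a constant $c(k,\varepsilon)$ such that, for every prime $\ell$ and every $x\geq 1$, at most $c(k,\varepsilon)x^{\varepsilon}$ Carmichael numbers up to $x$ have exactly $k$ prime factors and are divisible by $\ell$. Consequently
$$C_k(x)\leq c(k,\varepsilon)\,x^{1/k+\varepsilon}.$$
\end{theorem}

The last assertion follows from the first, since a number counted by $C_k(x)$ has a prime factor $\ell\leq x^{1/k}$.

The geometric part of the proof can be stated on its own. Call a point $y$ of a variety $U$ over an algebraically closed field \emph{rigid} if the following holds. Whenever $C$ is a smooth irreducible curve, $c\in C$, $B$ is an irreducible variety, and $F:B\times C\to U$ is a morphism with $F(b,c)=y$ for all $b$, the map $F(b,\cdot)$ does not depend on $b$. The curve need not be complete. Thus no point of $\A^1$ is rigid, while every point of $\Gm$ is.

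We write \emph{snc} for simple normal crossings, and \emph{very general} for outside a countable union of proper closed subsets. A divisor is \emph{pseudo-effective} if its numerical class is a limit of classes of effective $\Q$-divisors.

\begin{theorem}\label{geom}
Let $X$ be a smooth irreducible complex projective variety and $D$ a reduced snc divisor on $X$. If a very general point of $X\setminus D$ is rigid in $X\setminus D$, then $K_X+D$ is pseudo-effective.
\end{theorem}

Theorem \ref{geom} is unconditional. Theorem \ref{main} reduces the whole of \eqref{conj} to the Hardy--Littlewood prime tuples conjecture. We need only the weak form of the latter: $k$ distinct admissible linear forms with positive leading coefficients are simultaneously prime for $\gg T/(\log T)^k$ positive integers up to $T$, when $T$ is large.

\begin{corollary}
Vojta's inequality and the prime tuples conjecture together imply \eqref{conj} for every $k\geq3$.
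\end{corollary}

\begin{proof}
For the lower bound we use Chernick's construction. Let $a_1,\dots,a_k$ be $6$, $12$ and $9\cdot 2^i$ for $1\leq i\leq k-2$. Their sum is $L=9\cdot 2^{k-1}$, and each of them divides $L$. If $L\mid u$, then $n=\prod(1+a_iu)\equiv 1 \pmod{Lu}$. So $n$ is a Carmichael number whenever its $k$ factors are prime. Writing $u=Lv$, the forms $1+a_iLv$ are admissible, which gives $C_k(x)\gg x^{1/k}/(\log x)^k$. The upper bound is Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{General approach}\label{approach}

For a divisor $D$ on a smooth projective variety over $\Q$, let $h_D$ be a logarithmic height. If $D$ is effective, let $\lambda_{D,v}$ be its local heights, and let $N(D,P)$ be the sum of $\lambda_{D,v}(P)$ over the finite places $v$. Our hypothesis is the following case of \cite[Conjecture 3.4.3]{Vo}.

\begin{vojta}
Let $X$ be a smooth projective variety over $\Q$, $D$ a reduced snc divisor, $A$ an ample divisor, and $\varepsilon>0$. Then all $P\in X(\Q)$ outside a proper closed subset satisfy
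$$h_{K_X+D}(P)\leq N(D,P)+\varepsilon h_A(P)+O(1).$$
\end{vojta}

Fix $k$, and let $V\subset\A^{2k}$ be given by the equations
\begin{equation}\label{korselt}
p_1p_2\cdots p_k-1=(p_i-1)\,m_i,\qquad i=1,\dots,k.
\end{equation}
A Carmichael number $n\leq x$ with $k$ prime factors, one of which is $\ell$, gives an integer point of $V$ with $p_1=\ell$ and all coordinates in $[1,x]$. Let $S(\ell,x)$ be the set of all such integer points. We will prove that $|S(\ell,x)|\ll x^\varepsilon$, uniformly in $\ell$.

If a variety carries $x^\delta$ of these points, then many of them are congruent modulo a large prime. Vojta's inequality forbids this when the points are Zariski dense and the log canonical class is pseudo-effective. To see it, we blow up the diagonal in a high fibre power. Vojta's inequality on blow-ups was used by Silverman \cite{Si} to bound common divisors, and by McKinnon \cite{Mc} to show that rational points repel each other and so to count them. Fibre powers as a source of uniformity come from Caporaso, Harris and Mazur \cite{CHM}.

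The difficulty is that the points may accumulate on subvarieties of $V$, of any dimension, which we cannot list. We treat all of them at once with an $\ell$-adic maximum principle. It shows that our points are rigid, and then Theorem \ref{geom} gives the positivity we need.

\subsection{Two lemmata}

In this subsection we work over $\CC_\ell$, the completion of an algebraic closure of $\Q_\ell$. Recall that a nonzero power series $f$ converging on the disc $|z|\leq 1$ has finitely many zeros there. By the theory of Newton polygons, for $0<\rho\leq 1$,
\begin{equation}\label{newton}
\text{if $f$ has no zero in $|z|<\rho$, then $|f(z)|\leq |f(0)|$ for $|z|\leq\rho$.}
\end{equation}

\begin{lemma}\label{disc}
Let $p_i(z)$ and $m_i(z)$ be power series converging on $|z|\leq1$ and satisfying \eqref{korselt}. Suppose that $|p_1(z)|<1$ on this disc and that $|p_i(0)|\leq 1$ for all $i$. Then $p_i(z)\neq 1$ and $|p_i(z)|\leq 1$ on the whole disc, for all $i$.
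\end{lemma}

\begin{proof}
At a point $z$ where all $|p_j(z)|\leq 1$, the product $p_1\cdots p_k$ has absolute value less than $1$. So the left side of \eqref{korselt} is nonzero, and no $p_i(z)$ equals $1$. This applies in particular to $z=0$.

Suppose that $\prod_i(p_i-1)$ has a zero in the disc, and let $z_0$ be one of least absolute value. By \eqref{newton} with $\rho=|z_0|$, we have $|p_j(z_0)-1|\leq|p_j(0)-1|\leq 1$ for every $j$. Hence no $p_i(z_0)$ equals $1$, a contradiction. So there is no such zero, and \eqref{newton} with $\rho=1$ gives the bound.
\end{proof}

We will need to apply this to several points at once, in the presence of parameters. Let $V_{s,M}\subset\Gm^s\times V^M$ be the closed set of points $(t,y_1,\dots,y_M)$ with $p_1(y_j)=t_1$ for all $j$.

\begin{lemma}\label{rigid}
A point of $V_{s,M}(\CC_\ell)$ at which $|t_1|<1$ and all $|p_i(y_j)|\leq 1$ is rigid.
\end{lemma}

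\begin{proof}
Let $F:B\times C\to V_{s,M}$ send $B\times\{c\}$ to this point. Choose an affinoid disc $\Delta$ in $C$ centred at $c$, and identify it with $|z|\leq1$. For each $b\in B(\CC_\ell)$, the coordinates of $F(b,\cdot)$ are power series converging on $\Delta$.

The coordinates $t_1,\dots,t_s$ have no zeros, so by \eqref{newton} they are bounded by their absolute values at $c$, which do not depend on $b$. In particular $|p_1(y_j)|<1$ on $\Delta$. Lemma \ref{disc} now gives $|p_i(y_j)|\leq 1$ and $p_i(y_j)\neq1$ on $\Delta$.

Fix $z\in\Delta$. The $t$- and $p$-coordinates of $F(b,z)$ are bounded regular functions of $b$. They are constant, because a nonconstant regular function on an irreducible variety omits only finitely many values. By \eqref{korselt} the $m$-coordinates are constant too. Since $\Delta$ is Zariski dense in $C$, the lemma follows.
\end{proof}

\subsection{A counterexample of least dimension}

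Suppose that the bound $|S(\ell,x)|\ll x^\varepsilon$ fails. Then there are $\delta>0$, numbers $x_\nu\to\infty$, primes $\ell_\nu$, and sets $S_\nu\subset S(\ell_\nu,x_\nu)$ with $|S_\nu|\geq x_\nu^\delta$. Let $r$ be the least integer for which such data exist, for some $\delta>0$, with each $S_\nu$ contained in a complex algebraic set $Y_\nu\subset\A^{2k}$ of dimension at most $r$ and of bounded degree. Here the degree is the sum of the degrees of the components. Clearly $r\geq1$.

Passing to a component and decreasing $\delta$, we may assume that $Y_\nu$ is irreducible. We will freely discard finitely many $\nu$, so by minimality $\dim Y_\nu=r$. Minimality and B\'ezout's inequality also give the following.

\begin{itemize}
\item[$(*)$] For fixed $d$, a complex polynomial of degree at most $d$ that does not vanish on all of $Y_\nu$ has at most $x_\nu^{o(1)}$ zeros in $S_\nu$, uniformly in the polynomial.
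\end{itemize}

\noindent Indeed, otherwise a subsequence would give data of dimension at most $r-1$. In particular $Y_\nu\subset V\cap\{p_1=\ell_\nu\}$.

Let $d_0$ bound the degrees of the $Y_\nu$. Then $Y_\nu$ is cut out by the polynomials of degree at most $d_0$ that vanish on it \cite[Proposition 3]{He}. By $(*)$ these are the polynomials of degree at most $d_0$ that vanish on $S_\nu$. They form the kernel of an integer matrix with boundedly many columns and entries at most $x_\nu^{d_0}$. By Cramer's rule this kernel has a basis of integer polynomials with coefficients of size $x_\nu^{O(1)}$.

Let $t_\nu$ be the integer vector consisting of $\ell_\nu$ followed by all these coefficients, padded with zeros to a fixed length $s$. Then $Y_\nu$ is the fibre over $t_\nu$ of a fixed closed subset of $\A^s\times V$, defined over $\Q$, on which $p_1=t_1$.

Let $T\subset \A^s$ be minimal among the closed sets that contain $t_\nu$ for infinitely many $\nu$, and keep only these $\nu$. Then $T$ is geometrically irreducible and defined over $\Q$, and each proper closed subset of $T$ contains $t_\nu$ for only finitely many $\nu$. We delete the coordinates that vanish identically on $T$, and again write $s$ for the number of coordinates. The entries of $t_\nu$ are now nonzero integers, and there is a constant $c_0$ with
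\begin{equation}\label{base}
\sum_{i=1}^s\log|t_{\nu,i}|\leq c_0\log x_\nu .
\end{equation}

The set of points of $T$ whose fibre is geometrically irreducible of dimension $r$ is constructible and dense, so it contains a dense open set. Hence exactly one component $\cY$ of the family over $T$ dominates $T$, and its fibre over $t_\nu$ is $Y_\nu$ for large $\nu$. By generic smoothness there is a polynomial $G\in\Z[t,y]$, divisible by $t_1\cdots t_s$, such that $\cY^\circ=\cY\cap\{G\neq0\}$ has the following properties: it is nonempty, it is smooth over $T$, it lies over the smooth locus of $T$, and its nonempty fibres are geometrically irreducible of dimension $r$.

The image of $\cY^\circ$ is open in $T$, so for large $\nu$ the polynomial $G(t_\nu,\cdot)$ does not vanish on all of $Y_\nu$. By $(*)$ we may remove its zeros from $S_\nu$ and still have $|S_\nu|\gg x_\nu^\delta$.

\subsection{An auxiliary prime}

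Put $\eta=\delta/(4k)$. For $y\in S_\nu$, the nonzero integer $G(t_\nu,y)$ has size $x_\nu^{O(1)}$, so it has $O(1)$ prime factors in $[x_\nu^\eta,2x_\nu^\eta]$. The number of primes in this interval tends to infinity. So one of them, say $q_\nu$, divides $G(t_\nu,y)$ for at most half of the $y\in S_\nu$. Sorting the remaining points into $q_\nu^{2k}$ residue classes, we find a subset $S_\nu'\subset S_\nu$ such that
$$|S'_\nu|\gg x_\nu^{\delta/2},$$
all points of $S'_\nu$ are congruent modulo $q_\nu$, and $q_\nu\nmid G(t_\nu,y)$ for $y\in S'_\nu$.

We now fix an integer $M\geq 3$ so large that $a=(M-1)r-1$ satisfies
\begin{equation}\label{choiceM}
a\eta\geq c_0+2 .
\end{equation}
This is possible because $c_0$ and $\eta$ were chosen before $M$.

\subsection{The fibre power}

Let $W^\circ$ be the $M$-fold fibre power of $\cY^\circ$ over $T$. It is smooth and geometrically irreducible. Let $W$ be its closure in $V_{s,M}$, and $\overline W$ its closure in $(\PP^1)^s\times(\PP^{2k})^M$. We call a point $(t_\nu,y_1,\dots,y_M)\in W^\circ(\Q)$ with all $y_j\in S'_\nu$ a \emph{$\nu$-point}.

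Any given proper closed subset of $W^\circ$ is avoided by some $\nu$-point, for every large $\nu$. To see this, take a polynomial $\Phi$ that vanishes on the subset but not on $W^\circ$. For large $\nu$, the polynomial $\Phi(t_\nu,\cdot)$ is nonzero at some point of $Y_\nu^M$. By $(*)$ we can replace the $M$ components of this point by elements of $S'_\nu$, one at a time, while keeping the value nonzero.

By resolution of singularities there is a smooth projective variety $X$ over $\Q$ with a birational morphism to $\overline W$, which is an isomorphism over $W^\circ$, such that the preimage of $\overline W\setminus W$ is an snc divisor $D$. We claim that
\begin{equation}\label{psef}
K_X+D\ \text{ is pseudo-effective.}
\end{equation}

Fix one large $\nu$ and put $\ell=\ell_\nu$. Let $\Omega\subset W^\circ(\CC_\ell)$ be the set of points that satisfy the inequalities in Lemma \ref{rigid}. It is open in the $\ell$-adic topology, and it is nonempty because it contains the $\nu$-points. Its points are rigid in $W$. They are also rigid in $X\setminus D$, since a map from an irreducible curve to $X\setminus D$ that meets $W^\circ$ is determined by its composition with $X\setminus D\to W$.

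Proper Zariski closed subsets of $W^\circ$ are nowhere dense in $W^\circ(\CC_\ell)$. By Baire's theorem, $\Omega$ therefore contains a point that lies on no proper closed subset defined over $\overline\Q$. Identify $\CC_\ell$ with $\CC$ as an abstract field. The group $\mathrm{Aut}(\CC/\overline\Q)$ permutes such points transitively and preserves rigidity, so all of them are rigid. Now Theorem \ref{geom} gives \eqref{psef}.

\subsection{Comparing heights}

The diagonal $\Lambda=\{y_1=\dots=y_M\}$ is a smooth irreducible subvariety of $W^\circ$ of codimension $a+1$. Choose a birational morphism $\pi:X'\to X$ from a smooth projective variety over $\Q$, which over $W^\circ$ is the blow-up of $\Lambda$, and for which $D'=\pi^{-1}(D)$ is an snc divisor. Let $E$ be the closure of the exceptional divisor over $\Lambda$.

Logarithmic forms pull back to logarithmic forms. So $K_{X'}+D'-\pi^*(K_X+D)$ is effective, and its coefficient along $E$ is $a$. By \eqref{psef}, the divisor $K_{X'}+D'-aE$ is pseudo-effective. If $A$ is ample on $X'$ and $\varepsilon>0$ is rational, then $K_{X'}+D'-aE+\varepsilon A$ is big, so its height is bounded below outside a proper closed subset. Together with Vojta's inequality this gives
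\begin{equation}\label{key}
a\,h_E(P)\leq N(D',P)+2\varepsilon h_A(P)+O(1)
\end{equation}
for all $P\in X'(\Q)$ outside a proper closed subset. We estimate the three terms when $P$ is the lift of a $\nu$-point outside $\Lambda$.

First, the pullback of an ample divisor on $\overline W$ is big, and a $\nu$-point has height $O(\log x_\nu)$ on $\overline W$. So there is a constant $c_1>0$ such that, for $P$ outside a fixed proper closed subset,
$$h_A(P)\leq c_1\log x_\nu .$$
Neither $c_1$ nor this subset depends on $\varepsilon$, and we take $\varepsilon\leq 1/(2c_1)$.

Second, the reduced divisor $D'$ is at most the pullback of the boundary divisor of $\Gm^s\times(\A^{2k})^M$ in $(\PP^1)^s\times(\PP^{2k})^M$. A $\nu$-point has integer coordinates, so at finite places it meets this boundary only along the divisors $t_i=0$. By \eqref{base},
$$N(D',P)\leq c_0\log x_\nu+O(1).$$

Third, over $W^\circ$ the ideal of $E$ is generated by the coordinates of the vectors $y_j-y_1$. This remains true on an integral model away from a fixed finite set of primes, and $q_\nu$ is outside that set for large $\nu$. Since the numbers $G(t_\nu,y_j)$ are prime to $q_\nu$, a $\nu$-point is $q_\nu$-integral on $W^\circ$. All the generators are divisible by $q_\nu$ at this point, so $\lambda_{E,q_\nu}(P)\geq\log q_\nu$. The sum of the other local heights of $E$ is bounded below, whence
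$$h_E(P)\geq \eta\log x_\nu-O(1).$$

For every large $\nu$ some $\nu$-point avoids $\Lambda$ and the images of the closed subsets above. For such a point, \eqref{key} gives
$$a\eta\log x_\nu\leq(c_0+1)\log x_\nu+O(1).$$
This contradicts \eqref{choiceM}, and Theorem \ref{main} follows. \qed

\section{Proof of Theorem \ref{geom}}

We use induction on $d=\dim X$, the case $d=0$ being trivial. Put $U=X\setminus D$ and $\cE=T_X(-\log D)$, and suppose that $K_X+D$ is not pseudo-effective. We will find a covering family of curves on which $\cE$ has positive degree. If $\cE$ is semistable on them, we show that a general point of $U$ is not rigid. Otherwise we obtain a foliation, and apply induction to its leaves.

The techniques are known ones. The first case combines Mori's use of Frobenius \cite{Mo} with logarithmic deformations as in Keel and McKernan \cite{KM}. Free curves of higher genus were obtained from a positive tangent bundle by Jovanovic, Lehmann and Riedl \cite{JLR}. The second case follows Campana and P\u aun \cite{CP}, and the induction in Schnell's account \cite{Sc}.

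\subsection{A family of curves}

Let $A$ be an effective ample divisor. For small rational $\theta>0$, the divisor $K_X+D+\theta A$ is not pseudo-effective, and $D+\theta A$ is $\Q$-linearly equivalent to a klt boundary $\Gamma$. By \cite[Corollary 1.3.3]{BCHM}, a minimal model program for $K_X+\Gamma$ ends in a Mori fibre space. That is, there are a birational map $\phi:X\dashrightarrow X_1$ to a normal $\Q$-factorial projective variety, whose inverse contracts no divisor, and a surjective morphism $g_1:X_1\to Z_1$ to a projective variety of smaller dimension, such that $-\phi_*(K_X+\Gamma)$ is ample on the fibres.

Let $H$ be the sum of an ample divisor on $X_1$ and a large multiple of the pullback of an ample divisor on $Z_1$. Then $\phi_*(K_X+\Gamma)\cdot H^{d-1}<0$. Since $A$ is effective, also
$$\phi_*(K_X+D)\cdot H^{d-1}<0 .$$

The map $\phi$ identifies an open subset $X_0$ of $X$ with the complement in $X_1$ of a closed set of codimension at least $2$. Extend $\cE|_{X_0}$ to a reflexive sheaf on $X_1$, and take its Harder--Narasimhan filtration with respect to $H$. Let $C$ be a general complete intersection of $d-1$ members of a large multiple of $H$. It is a smooth irreducible curve in $X_0$, it is not contained in $D$, and it avoids any given subset of codimension at least $2$.

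By the restriction theorem \cite{Fl}, a semistable torsion-free sheaf stays semistable on such a curve. So the filtration restricts to the Harder--Narasimhan filtration of $\cE|_C$. Moreover
$$\deg\cE|_C=-(K_X+D)\cdot C>0.$$
The curves $C$ cover a dense open subset of $X$, so their class on $X$ is movable.

\subsection{The semistable case}

Suppose that $\cE|_C$ is semistable. Then all its quotient bundles have positive degree, so it is ample \cite{Ha2}. Let $D_1,\dots,D_e$ be the components of $D$, put $\Delta_i=D_i|_C$, and choose distinct points $c_1,c_2\in C\setminus D$.

Spread all of this out over a finitely generated subring $R\subset\CC$. We may assume that the fibres of $X$ and $C$ are smooth and geometrically irreducible, that $D$ is relatively snc, that the $\Delta_i$ are relative divisors, that $c_1$ and $c_2$ are disjoint from each other and from $D$, and that $\cE|_C$ is ample on every fibre. Let $C_0$ be the fibre of $C$ at a closed point. Its field of definition $\mathbb F$ is finite.

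On a curve in positive characteristic, the high Frobenius pullbacks of an ample bundle become globally generated after any fixed twist \cite[Proposition 7.3]{Ha1}. They are therefore quotients of direct sums of a line bundle of large degree. So for some power $Q$ of $|\mathbb F|$, the $Q$-power Frobenius $\varphi:C_0\to C_0$ satisfies
\begin{equation}\label{vanish}
H^1\big(C_0,(\varphi^*\cE)(-c_1-c_2)\big)=0 .
\end{equation}

We deform $\varphi:C_0\to C_0\subset X$ while fixing its contact with $D$. Let $\cW\to C\times_R X$ be the scheme of $e$-tuples of isomorphisms $\mathcal O(Q\Delta_i)\cong\mathcal O(D_i)$ that match the canonical sections. If $\xi_i$ and $\zeta_i$ are local equations of $D_i$ and $Q\Delta_i$, then $\cW$ is locally given in $C\times X\times\Gm^e$ by
$$\xi_i=u_i\zeta_i,\qquad i=1,\dots,e.$$
Since $D$ is snc, the relative differentials $d\xi_i-\zeta_i\,du_i$ are independent at each point of $\cW$. So $\cW$ is smooth over $C$. The relations $d\xi_i=\xi_i\,du_i/u_i$ identify its relative tangent bundle with the pullback of $\cE$. Over $C\setminus D$ it is the product $(C\setminus D)\times_R U$.

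Sections of $\cW\to C$ are parametrized by a scheme $\Sigma$, locally of finite type over $R$ (see \cite[I.1]{Ko}). Evaluation at $c_1$ and $c_2$ gives a morphism
$$\mathrm{ev}:\Sigma\to U\times_R U .$$
The map $\varphi$ pulls $D_i$ back to $Q\Delta_i$, so it defines an $\mathbb F$-point of $\Sigma$. The obstructions to lifting this section with prescribed values at $c_1$ and $c_2$ lie in the group \eqref{vanish}. Hence $\mathrm{ev}$ is smooth on a neighbourhood of this point. The image of that neighbourhood is open in the irreducible scheme $U\times_R U$, so it meets the fibre over the generic point of $\operatorname{Spec}R$.

Returning to $\CC$, we obtain an irreducible variety $B$ and a morphism
$$F:B\times(C\setminus D)\to U$$
such that $b\mapsto(F(b,c_1),F(b,c_2))$ is dominant onto $U\times U$. For $y$ in a dense open subset of $U$, the point $F(b,c_2)$ then takes infinitely many values on $\{b:F(b,c_1)=y\}$. So it is nonconstant on some irreducible component of this set, and $y$ is not rigid. This contradicts the hypothesis.

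\subsection{The unstable case}

We need the following result, which combines Theorems 1.1 and 3.4 of \cite{CP}; see also \cite{Sc}. The first part extends a theorem of Bogomolov and McQuillan \cite{BM}. For a foliation $\cF\subset T_X$, put $K_\cF=-c_1(\cF)$, and let $D^{\rm hor}$ be the sum of the components of $D$ to which $\cF$ is not tangent.

\begin{theorem*}[Campana--P\u aun]
If all nonzero torsion-free quotients of a foliation $\cF$ have positive degree on a fixed movable curve class, then $\cF$ is algebraic. That is, there are a birational morphism $\mu:\widetilde X\to X$, with $\widetilde X$ smooth projective and $\widetilde D=\mu^{-1}(D)$ snc, and a fibration of $\widetilde X$ whose general fibres map onto the closures of the leaves.

If $\cF$ is algebraic and $K_L+\widetilde D|_L$ is pseudo-effective on a very general fibre $L$ of this fibration, then $K_\cF+D^{\rm hor}$ is pseudo-effective.
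\end{theorem*}

Suppose that $\cE|_C$ is not semistable. Let $\cG\subset\cE$ be the saturated subsheaf that extends the first step of the Harder--Narasimhan filtration on $X_0$. Its rank is less than $d$. The bundle $\cG|_C$ is semistable of some slope $\sigma>0$, and all subbundles of $(\cE/\cG)|_C$ have slope less than $\sigma$.

The Lie bracket induces an $\mathcal O_X$-linear map $\bigwedge^2\cG\to\cE/\cG$. It vanishes on $C$, because $\bigwedge^2\cG|_C$ is zero or semistable of slope $2\sigma$. The curves $C$ cover a dense open set and $\cE/\cG$ is torsion-free, so the map is zero. Thus the saturation $\cF$ of $\cG$ in $T_X$ is a foliation.

The bundle $\cF|_C$ contains $\cG|_C$ as a subsheaf of full rank, so all its quotient bundles have positive degree. A general $C$ avoids the singular set of any given torsion-free quotient of $\cF$. Hence the first part of the theorem applies, and $\cF$ is algebraic.

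Let $L$ be a very general fibre. It is smooth and irreducible of dimension less than $d$, and $\widetilde D|_L$ is snc. A very general point of $L\setminus\widetilde D$ lies where $\mu$ is an isomorphism and maps to a rigid point of $U$, so it is rigid in $L\setminus\widetilde D$. By induction $K_L+\widetilde D|_L$ is pseudo-effective. Therefore so is $K_\cF+D^{\rm hor}$.

On the other hand, $\cG=\cF\cap T_X(-\log D)$. In codimension one, the quotient $\cF/\cG$ has length one along each component of $D^{\rm hor}$ and is zero elsewhere. Therefore
$$(K_\cF+D^{\rm hor})\cdot C=-\deg\cG|_C<0 .$$
A pseudo-effective divisor cannot have negative degree on a movable class. This contradiction proves Theorem \ref{geom}. \qed

\end{document}
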